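\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{plain}
\newtheorem{clm}{Claim}[section]
\renewcommand{\theclm}{\arabic{clm}}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\iter}{\dashrightarrow}
\newcommand{\sats}{\models}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Fff}{\mathscr{F}}
\newcommand{\Xxx}{\mathscr{X}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Coll}{\mathrm{Col}}
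\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\otp}{\mathrm{otp}}

\title{Two countable iterates of $M_1$\\ with a long comparison in $L[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $M_1^\#(z)$ exists and is fully iterable for every real $z$. We show that for a Turing cone of reals $x$ there are two iterates of $M_1$, both countable in $L[x]$, which have no common iterate countable in $L[x]$. Their comparison lasts exactly $\om_1^{L[x]}$ steps. This answers a question of Woodin, raised in connection with the analysis of $\HOD^{L[x]}$. Each of the two iterates can be taken to be a ground of $L[x]$, via the collapse of its Woodin cardinal.

We also show that $\sigma$-closed forcing can destroy the $(\om,\om_1+1)$-iterability of $M_1^\#$, answering a question of Schlutzenberg.
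\end{abstract}

\section{Introduction}

The prerequisites for this paper are the basic theory of mice, as in \cite{outline}, and the statement of Woodin's analysis of $\HOD^{L[x,G]}$, as in \cite{core} or \cite[\S2]{mantles}. Our notation is that of \cite{mantles}.

Let $x$ be a real of high Turing degree. Woodin proved that $\om_2^{L[x]}$ is a Woodin cardinal of $\HOD^{L[x]}$ (see \cite{lcfd}). The reals of this model are those of $M_1$ (see \cite{cone}), and Schlutzenberg \cite[\S8]{mantles} identified a long initial segment of it with an initial segment of an iterate of $M_1$. Whether it is fine structural is a long-standing problem. (A positive answer below $\om_2^{L[x]}$ was announced in \cite{zhu}, but the later papers \cite{ms} and \cite{mantles} list the problem as open.)

The known analyses of $\HOD$ in determinacy models present it as a direct limit of countable mice. In $L[x]$ the natural mice to use are the iterates $P$ of $M_1$ such that $L[x]$ is a $\Coll(\om,\delta^P)$-extension of $P$. The collapse is homogeneous, so each such $P$ can compute $\HOD^{L[x]}$. To form a direct limit one must be able to compare two of them without leaving the system. The usual termination argument only bounds the length of the comparison by $\om_1^{L[x]}$, and this value would be one too large. Woodin therefore asked the following question, which is recorded as open in \cite[\S9]{mantles}.

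\begin{ques}[Woodin]\label{q:woodin}
Let $M_1^\#\in L[x]$, and let $P,Q$ be non-dropping iterates of $M_1$ such that $P|\delta^P$ and $Q|\delta^Q$ are countable in $L[x]$. Must the pseudo-comparison of $P$ with $Q$ have length $<\om_1^{L[x]}$?
\end{ques}

Two related examples are due to Schlutzenberg. In \cite{long} he found a comparison of length $\om_1^{L[x]}$ between $M_1$ and a countable short-tree-iterable premouse. That premouse is a generic imitation of $M_1$, and is not produced as an iterate of it. In \cite[\S9]{mantles} he found an infinite sequence of true iterates whose simultaneous comparison has length $\om_1^{L[x]}$. That sequence is increasing under iteration, so any two of its members have a countable common iterate. Thus it remained possible that the countable true iterates form a directed system. We show that they do not.

\begin{tm}\label{tm:main}
Assume that $M_1^\#(z)$ exists and is fully iterable for every real $z$. Let $x$ be a real with $M_1^\#(M_1^\#)\in L[x]$. Then there are non-dropping iterates $P,Q$ of $M_1$, with $P|\delta^P,Q|\delta^Q\in\HC^{L[x]}$, such that:
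\begin{enumerate}
\item\label{it:none} there is no common iterate $S$ of $P$ and $Q$ with $S|\delta^S\in\HC^{L[x]}$;
\item\label{it:length} the pseudo-comparison of $P$ with $Q$ lasts exactly $\om_1^{L[x]}$ steps, and its result has Woodin cardinal $\om_1^{L[x]}$;
\item\label{it:ground} $L[x]$ is a $\Coll(\om,\delta^P)$-generic extension of $P$ and a $\Coll(\om,\delta^Q)$-generic extension of $Q$.
\end{enumerate}
\end{tm}

So the answer to Question \ref{q:woodin} is negative on a cone. By part \ref{it:none}, changing the rules of comparison does not help. Neither does passing to a cofinal subsystem, since part \ref{it:none} is inherited by further iterates of $P$ and $Q$. No definability assumption on the subsystem is involved. We emphasize that the theorem does not determine $\HOD^{L[x]}$. In particular, we do not decide whether that model satisfies $\GCH$.

Here is the idea of the proof. A common iterate of $P$ and $Q$ merges $\delta^P$ and $\delta^Q$ into a single wellorder. If there is a countable one, then a single countable list of reals describes the merging of every pair of proper initial segments. We add $P$ and $Q$ mutually generically over a relativized $\HOD$, by a forcing with the $\delta$-chain condition. The list is then controlled by fewer than $\delta$ conditions. But the iterates can be made to carry cofinal $\om$-sequences in a regular cardinal larger than the number of those conditions, and the list cannot predict how two such sequences interleave.

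The use of mutual genericity to obtain a long comparison comes from \cite{long}. The argument there shows that two given trees have no extender in common. Ours does not examine the extenders used in the comparison. The combinatorial step, Lemma \ref{lem:inter}, is a relative of the familiar fact that two mutually generic Prikry sequences for one measure interleave to give a Cohen real.

Our second result concerns the preservation of iterability. Schlutzenberg \cite{stacks} showed that ccc forcing preserves the $(\om,\om_1+1)$-iterability of $M_1^\#$. An example of Schindler, reported in a preprint version of \cite{stacks}, shows that proper forcing need not. Schindler and Schlutzenberg \cite[\S6]{mantles} showed the same for $\sigma$-distributive forcing. The $\sigma$-closed case is left as a question in \cite[\S6]{mantles}, and we settle it.

\begin{tm}\label{tm:closed}
Suppose that $M_1^\#$ exists and is $(\om,\om_1+1)$-iterable. Then there is an inner model $W$ of $\ZFC$ containing $M_1^\#$ which satisfies ``$M_1^\#$ is $(\om,\om_1+1)$-iterable, and $\Coll(\om_1,\om_2)$ forces that it is not''.
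\end{tm}

In \S\ref{sec:back} we state the known results that we use. In \S\ref{sec:inter} we prove the interleaving lemma, and in \S\ref{sec:main} we prove Theorem \ref{tm:main}. Theorem \ref{tm:closed} is proved in \S\ref{sec:closed}, which is independent of \S\S\ref{sec:back}--\ref{sec:main}.

\section{Background: Iterates of $M_1$ and their direct limit}\label{sec:back}

Through the end of \S\ref{sec:main} we assume the hypothesis of Theorem \ref{tm:main}. In particular, every real has a sharp. Inner models are proper class models of $\ZFC$.

\begin{dfn}
An \emph{iterate} is a non-dropping normal iterate of $M_1$, via its unique strategy. An iterate $P$ has a unique Woodin cardinal $\delta^P$, and $P=L[P|\delta^P]$. It is \emph{countable in} an inner model $N$ iff $P|\delta^P\in\HC^N$.

We write $P\iter Q$ iff $Q$ is a non-dropping normal iterate of $P$, and then $i_{PQ}\colon P\to Q$ is the iteration map. A normal tree $\Tt$ of limit length is \emph{maximal} iff $L[M(\Tt)]$ is a premouse in which $\delta(\Tt)$ is Woodin. We let $\Tt_{PQ}$ be the normal tree leading from $P$ to $Q$, except that if this consists of a maximal tree followed by its branch, then we omit the branch.
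\end{dfn}

Facts \ref{f:comm}--\ref{f:hod} are all contained in \cite[\S2]{mantles}. The first rests on comparison and full normalization \cite{fullnorm}, and the others go back to Woodin; see \cite{core}. They relativize to $M_1(z)$ for any real $z$.

\begin{fact}\label{f:comm}
The relation $\iter$ is a directed partial order on the iterates. If $P\iter Q\iter R$ then $i_{PR}=i_{QR}\circ i_{PQ}$.
\end{fact}

\begin{fact}\label{f:abs}
Let $N$ be an inner model with $M_1^\#\in N$. The relation ``$K=P|\delta^P$ and $K'=Q|\delta^Q$ for some iterates $P\iter Q$'', restricted to $K,K'\in N$, is definable over $N$ from $M_1^\#$. For such $K,K'$, the tree $\Tt_{PQ}$ is definable over $N$ from $K,K'$, and it has length at most $\delta^Q+1$. The definitions do not depend on $N$.
\end{fact}

The reason is that the trees in question are produced by comparison. Every branch that they use is determined by a Q-structure constructible from the common part model.

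The omitted branch need not be in $N$, but it can be approximated there. Let $s_n=\{\aleph_1^V,\dots,\aleph_{n+1}^V\}$. For an iterate $P$ with $\delta^P<\om_1^V$, put
\[ \gamma_n^P=\sup\big(\delta^P\cap\Hull^{P|\max(s_n)}(s_n\setminus\{\max(s_n)\})\big). \]

\begin{fact}\label{f:approx}
Let $P\iter Q$ with $\delta^Q<\om_1^V$. Then $\langle\gamma_n^P\rangle_{n<\om}$ is a cofinal sequence of ordinals below $\delta^P$, and $i_{PQ}(\gamma_n^P)=\gamma_n^Q$. In every inner model containing $P|\delta^P$ and $Q|\delta^Q$, the map $i_{PQ}\rest\gamma_n^P$ is definable from these two structures and $s_n$, by one fixed formula.
\end{fact}

\begin{fact}[Woodin]\label{f:hod}
Let $y$ be a real with $M_1^\#\in L[y]$, let $\kappa$ be the least inaccessible of $L[y]$, and let $G\sub\Coll(\om,{<\kappa})$ be $L[y]$-generic. The iterates which are countable in $L[y,G]$ are directed under $\iter$. Their direct limit is an iterate $R$, and the direct limit maps are the maps $i_{PR}$. Moreover $\delta^R=(\kappa^+)^{L[y]}$, the structure $R|\delta^R$ belongs to $\HOD^{L[y,G]}$, and
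\[ V_{\delta^R}^{\HOD^{L[y,G]}}=V_{\delta^R}^R. \]
\end{fact}

We also use \emph{pseudo-comparison}, which is comparison by least disagreement, stopped as soon as a maximal tree appears. Suppose that $N$ contains a sequence $\langle P_k|\delta^{P_k}\rangle_{k<\om}$ of iterates countable in $N$. Then their simultaneous pseudo-comparison is computed in $N$ and lasts at most $\om_1^N$ steps. It yields a common iterate $S$ with $S|\delta^S\in N$ and $\delta^S\leq\om_1^N$. If it lasts fewer than $\om_1^N$ steps, then $S$ is countable in $N$.

The last fact is the standard consequence of Neeman's genericity iterations \cite{neeman}; compare \cite[\S8]{mantles}.

\begin{fact}\label{f:neeman}
Let $P$ be an iterate of $M_1$, or of $M_1(a)$ for a real $a$. Let $x$ be a real with $P|((\delta^P)^+)^P\in\HC^{L[x]}$. Then there is $P'$, countable in $L[x]$, such that $P\iter P'$ and $L[x]$ is a $\Coll(\om,\delta^{P'})$-generic extension of $P'$.
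\end{fact}

It follows, by homogeneity and the elementarity of iteration maps, that the theory of $(L[x],\in,a)$ is the same for all reals $x$ with $M_1^\#(a)\in L[x]$.

\section{Interleaving mutually generic sequences}\label{sec:inter}

We first isolate the information carried by a countable common iterate.

\begin{dfn}\label{d:list}
Let $P_0,P_1,S$ be iterates with $P_0\iter S$ and $P_1\iter S$, and let $e_i\colon\om\to\delta^{P_i}$ be surjective. Write $\Tt_i=\Tt_{P_iS}$. For nodes $\beta_i$ of $\Tt_i$ such that $[0,\beta_i]_{\Tt_i}$ does not drop, put
\[ X_{\beta_0\beta_1}=\big\{(k,l)\in\om\times\om\bigm| i^{\Tt_0}_{0\beta_0}(e_0(k))<i^{\Tt_1}_{0\beta_1}(e_1(l))\big\}. \]
Let $\Xxx(S)$ be the set of all these $X_{\beta_0\beta_1}$.
\end{dfn}

Suppose that $N$ is an inner model containing $M_1^\#,e_0,e_1$, in which $P_0,P_1,S$ are countable. Then by Fact \ref{f:abs}, $\Xxx(S)$ is computed in $N$ and is countable there.

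\begin{lem}\label{lem:list}
In the situation of Definition \ref{d:list}, let $R$ be any common iterate of $P_0$ and $P_1$, and let $\gamma_i<\delta^{P_i}$ for $i=0,1$. Then there is $X\in\Xxx(S)$ such that whenever $e_0(k)<\gamma_0$ and $e_1(l)<\gamma_1$,
\[ (k,l)\in X\iff i_{P_0R}(e_0(k))<i_{P_1R}(e_1(l)). \]
\end{lem}

\begin{proof}
For each $i$ we find a node $\beta_i$ with $i^{\Tt_i}_{0\beta_i}\rest\gamma_i=i_{P_iS}\rest\gamma_i$. If $\Tt_i$ has a last model, we take its last node. Otherwise $\Tt_i$ is maximal. Let $b$ be its correct branch. Then $i_{P_iS}(\gamma_i)<\delta^S=\delta(\Tt_i)$, and the critical points of the maps $i^{\Tt_i}_{\beta b}$, for $\beta\in b$, are cofinal in $\delta(\Tt_i)$. Take $\beta_i\in b$ with $\crit(i^{\Tt_i}_{\beta_ib})>i_{P_iS}(\gamma_i)$.

Now $X=X_{\beta_0\beta_1}$ has the required property with $S$ in place of $R$. By Fact \ref{f:comm}, $S$ and $R$ have a common iterate, and all the iteration maps into it commute. So the order between the images of $e_0(k)$ and $e_1(l)$ is the same in $R$ as in $S$.
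\end{proof}

The next lemma is a theorem of $\ZFC$ about forcing. Given a $\PP$-name $\dot a$, we write $\dot a^0$ and $\dot a^1$ for the $\PP\times\PP$-names for its values under the left and right generic.

\begin{lem}\label{lem:inter}
Let $\alpha$ be an uncountable regular cardinal and $\PP$ a poset. Let $\langle\dot a_k\rangle_{k<\om}$ be $\PP$-names for ordinals, and suppose that $p\in\PP$ forces that $\{\dot a_k\mid k<\om\}\cap\alpha$ is unbounded in $\alpha$. Let $\dot X$ be a $\PP\times\PP$-name for a subset of $\om\times\om$. Suppose that for all $k,l$ there is a maximal antichain $A_{kl}\sub\PP\times\PP$, of size $<\alpha$, whose members decide whether $(k,l)\in\dot X$. Then $(p,p)$ forces that the following statement is false:
\begin{equation}\label{eq:agree}
\text{for all }k,l\text{ with }\dot a^0_k,\dot a^1_l<\alpha,\qquad (k,l)\in\dot X\iff\dot a^0_k<\dot a^1_l.
\end{equation}
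\end{lem}

\begin{proof}
Suppose that $(p_0,p_1)\leq(p,p)$ forces (\ref{eq:agree}). Let $D$ be the set of left coordinates of members of $\bigcup_{k,l}A_{kl}$, so $|D|<\alpha$. For $d\in D$ and $k<\om$ let
\[ B(d,k)=\{\beta<\alpha\mid\text{some common extension of }p_0\text{ and }d\text{ forces }\dot a_k=\beta\}. \]
Since $\alpha$ is regular, there is $\beta^*<\alpha$ which bounds every $B(d,k)$ that is bounded in $\alpha$.

Let $g_0\times g_1$ be generic with $(p_0,p_1)\in g_0\times g_1$, and let $a^0_k,a^1_l,X$ be the values of the names. Choose $k$, and then $l$, so that
\[ \beta^*<a^0_k<a^1_l<\alpha. \]
Then $(k,l)\in X$. So the member $(d_0,d_1)$ of $A_{kl}\cap(g_0\times g_1)$ forces $(k,l)\in\dot X$. Since $a^0_k\in B(d_0,k)$ and $a^0_k>\beta^*$, the set $B(d_0,k)$ is unbounded in $\alpha$.

Hence there is $r_0\leq p_0,d_0$ which forces $\dot a_k=\beta$ for some $\beta$ with $a^1_l<\beta<\alpha$. There is also $r_1\in g_1$, below $p_1$ and $d_1$, which forces $\dot a_l$ to have the value $a^1_l$. Then $(r_0,r_1)$ forces both $(k,l)\in\dot X$ and $\dot a^1_l<\dot a^0_k<\alpha$. This contradicts (\ref{eq:agree}).
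\end{proof}

\section{Comparison of two countable iterates in $L[x]$}\label{sec:main}

We first find a suitable real above any given one. We then transfer the conclusion to the cone.

\begin{tm}\label{tm:cofinal}
Let $z$ be a real with $M_1^\#\leq_Tz$. Then there are a real $x\geq_Tz$ and iterates $P_0,P_1$ such that $P_i|((\delta^{P_i})^+)^{P_i}\in\HC^{L[x]}$ for $i=0,1$, and no common iterate of $P_0$ and $P_1$ is countable in $L[x]$.
\end{tm}

\begin{proof}
Let $y$ be a real computing $z$ and $M_1^\#(z)$. Let $\kappa$ be the least inaccessible of $L[y]$, and let $\delta=(\kappa^+)^{L[y]}$. As $y^\#$ exists, $V_{\delta+\om}^{L[y]}$ is countable in $V$. So we can fix $G\in V$ which is $L[y]$-generic for $\Coll(\om,{<\kappa})$, and all further generics below can be found in $V$. Put
\[ U=L[y,G]\quad\text{and}\quad W=\HOD_z^U. \]
In $U$ there are exactly $\kappa=\om_1^U$ reals, and $\delta=\om_2^U$. In particular, $\delta$ is regular in $W$.

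Let $\Fff$ be the set of iterates which are countable in $U$, and let $R$ be their direct limit. By Fact \ref{f:hod}, $\delta^R=\delta$ and $R|\delta\in W$.

\begin{clm}\label{c:cof}
There are unboundedly many $\alpha<\delta$ which are uncountable and regular in $W$ and have cofinality $\om$ in $U$.
\end{clm}

\begin{proof}
Apply Fact \ref{f:hod} relative to $z$. It gives an iterate $N$ of $M_1(z)$ with $\delta^N=\delta$, $N|\delta\in W$ and $V_\delta^W=V_\delta^N$. Let $j\colon M_1(z)\to N$ be the iteration map.

Let $\mu<\delta^{M_1(z)}$ be an infinite successor cardinal of $M_1(z)$. Then $j(\mu)$ is a successor cardinal of $N$, hence regular in $W$. Since $\mu$ is regular and not measurable in $M_1(z)$, the map $j$ is continuous at $\mu$. By Fact \ref{f:approx} relative to $z$, we have $j\rest\mu\in U$. Also $\mu$ is countable in $U$, because $M_1^\#(z)\in U$. So $j(\mu)$ has cofinality $\om$ in $U$. Finally, $j$ is continuous at $\delta^{M_1(z)}$, so these ordinals $j(\mu)$ are unbounded in $\delta$.
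\end{proof}

\begin{clm}\label{c:capture}
Let $\alpha<\delta$ have cofinality $\om$ in $U$. Then there is $P\in\Fff$ such that $\rg(i_{PR})\cap\alpha$ is unbounded in $\alpha$.
\end{clm}

\begin{proof}
Fix $n$ with $\alpha<\gamma_n^R$, and a sequence $\langle\alpha_k\rangle_{k<\om}\in U$ cofinal in $\alpha$. As $R$ is the direct limit of $\Fff$, for each $k$ there is $P\in\Fff$ with $\alpha_k\in\rg(i_{PR}\rest\gamma_n^P)$. By Facts \ref{f:abs} and \ref{f:approx}, this relation between $k$ and $P|\delta^P$ is definable in $U$. So we can choose witnesses $P_k$ with $\langle P_k|\delta^{P_k}\rangle_{k<\om}\in\HC^U$.

This sequence is hereditarily countable in $L[y,G\rest\xi]$ for some $\xi<\kappa$. Pseudo-comparison in that model gives a common iterate $P$ with $\delta^P\leq\om_1^{L[y,G\rest\xi]}<\kappa$. So $P\in\Fff$, and by Fact \ref{f:comm} every $\alpha_k$ is in $\rg(i_{PR})$.
\end{proof}

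We now define a forcing over $W$ which adds an iterate. Let $Z$ be the set of reals $u\in U$ which code, in some fixed manner, a pair
\[ \big(P_u|((\delta^{P_u})^+)^{P_u},\ e_u\big), \]
where $P_u\in\Fff$ and $e_u\colon\om\to\delta^{P_u}$ is surjective. Every $P\in\Fff$ has such a code, since $P\sub L[y,G\rest\xi]$ for some $\xi<\kappa$, and so $\kappa$ is inaccessible in $P$. By Fact \ref{f:abs}, $Z$ is $\OD_z$ in $U$.

Let $\VV$ be the Vop\v{e}nka algebra of nonempty $\OD_z^U$ subsets of $Z$, ordered by inclusion. We identify it with its canonical copy in $W$. By Vop\v{e}nka's theorem \cite[Theorem 15.46]{jech}, for every $u\in Z$ the filter $g_u=\{p\in\VV\mid u\in p\}$ is $W$-generic, and there is a single name $\dot u\in W$ with $\dot u^{g_u}=u$ for all $u\in Z$. This gives the following principle.
\begin{quote}
$(*)$\quad If $p\in\VV$, and a statement of the forcing language over $W$ is true in $W[g_u]$ for every $u\in p$, then $p$ forces it.
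\end{quote}
Indeed, otherwise some $p'\leq p$ forces its negation, and any $u\in p'$ gives a contradiction.

\begin{clm}\label{c:cc}
$\VV\times\VV$ has the $\delta$-chain condition in $W$.
\end{clm}

\begin{proof}
Two conditions $(p_0,p_1)$ and $(p'_0,p'_1)$ are compatible if the sets $p_0\times p_1$ and $p'_0\times p'_1$ meet. So in $U$ every antichain has size at most $|Z\times Z|\leq\kappa$. Since $\delta$ is a cardinal of $U$, there is no antichain of size $\delta$ in $W$.
\end{proof}

\begin{clm}\label{c:true}
Let $g\sub\VV$ be any $W$-generic filter in $V$. Then $\dot u^g$ codes a pair $(P_g|((\delta^{P_g})^+)^{P_g},e_g)$, where $P_g$ is a true iterate, $P_g\iter R$, and $e_g\colon\om\to\delta^{P_g}$ is surjective.
\end{clm}

\begin{proof}
We have $M_1^\#,R|\delta\in W$. By Fact \ref{f:abs}, the assertion is equivalent to a first order statement about $\dot u^g$, $M_1^\#$ and $R|\delta$ in $W[g]$, and this statement does not depend on $g$. It holds when $g=g_u$ for any $u\in Z$. By $(*)$ it holds for every $g$.
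\end{proof}

The next claim is the main point.

\begin{clm}\label{c:main}
There is a $W$-generic $g_0\times g_1\sub\VV\times\VV$ in $V$ such that no common iterate of $P_{g_0}$ and $P_{g_1}$ is countable in $W[g_0\times g_1]$.
\end{clm}

\begin{proof}
Suppose not. Every condition lies in a generic filter in $V$. So by Fact \ref{f:abs}, $\VV\times\VV$ forces over $W$ that the two generic iterates have a countable common iterate. Working in $W$, choose a name $\dot S$ for one. Choose also names $\langle\dot X_m\rangle_{m<\om}$ which are forced to enumerate $\Xxx(\dot S)$, formed using the two generic surjections $e_{g_0},e_{g_1}$.

Still in $W$, for each $m,k,l$ fix a maximal antichain deciding whether $(k,l)\in\dot X_m$. By Claim \ref{c:cc} and the regularity of $\delta$, there is $\lambda<\delta$ such that all these antichains have size at most $\lambda$ in $W$.

Now use Claim \ref{c:cof} to fix $\alpha\in(\lambda,\delta)$ which is uncountable and regular in $W$ and has cofinality $\om$ in $U$. Fix $n$ with $\alpha<\gamma_n^R$. By Claim \ref{c:true} and Fact \ref{f:approx}, there is a sequence $\langle\dot a_k\rangle_{k<\om}\in W$ of $\VV$-names such that for every $W$-generic $g\in V$,
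\[ \dot a_k^{\,g}=\begin{cases} i_{P_gR}(e_g(k)) & \text{if }e_g(k)<\gamma_n^{P_g},\\ \delta & \text{otherwise.}\end{cases} \]
(The ordinals in $s_n$ are used here as parameters, for this one $n$.) Since $i_{P_gR}(\gamma_n^{P_g})=\gamma_n^R>\alpha$, we have
\[ \{\dot a_k^{\,g}\mid k<\om\}\cap\alpha=\rg(i_{P_gR})\cap\alpha. \]
Let
\[ p=\{u\in Z\mid \rg(i_{P_uR}\rest\gamma_n^{P_u})\cap\alpha\text{ is unbounded in }\alpha\}. \]
This set is $\OD_z$ in $U$ by Fact \ref{f:approx}, and nonempty by Claim \ref{c:capture}. So $p\in\VV$. By $(*)$, $p$ forces that $\{\dot a_k\mid k<\om\}\cap\alpha$ is unbounded in $\alpha$. Therefore Lemma \ref{lem:inter} applies in $W$ to each $\dot X_m$. It shows that for every $m$, $(p,p)$ forces that (\ref{eq:agree}) fails for $\dot X_m$.

Let $g_0\times g_1\in V$ be $W$-generic with $(p,p)\in g_0\times g_1$. By Claim \ref{c:true} and Fact \ref{f:abs}, both $R$ and the iterate $S$ given by $\dot S$ are true common iterates of $P_{g_0}$ and $P_{g_1}$. Apply Lemma \ref{lem:list} with $\gamma_i=\gamma_n^{P_{g_i}}$. It gives a member of $\Xxx(S)$ for which (\ref{eq:agree}) holds. This member is the value of some $\dot X_m$, which is a contradiction.
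\end{proof}

Take $g_0,g_1$ as in Claim \ref{c:main}. Let $P_i=P_{g_i}$ and $x=z\oplus\dot u^{g_0}\oplus\dot u^{g_1}$. Then $P_i|((\delta^{P_i})^+)^{P_i}\in\HC^{L[x]}$. As $L[x]\sub W[g_0\times g_1]$, no common iterate of $P_0$ and $P_1$ is countable in $L[x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Fact \ref{f:abs}, the existence of iterates $P_0,P_1$ as in Theorem \ref{tm:cofinal} is a first order property of $(L[x],\in,M_1^\#)$. Apply that theorem to a real $z$ computing $M_1^\#$ and $M_1^\#(M_1^\#)$. We see that the property holds for some $x$ with $M_1^\#(M_1^\#)\in L[x]$. By the consequence of Fact \ref{f:neeman} noted above, it holds for all such $x$.

Fix such an $x$, with witnesses $P_0,P_1$. By Fact \ref{f:neeman} there are $P,Q$, countable in $L[x]$, such that $P_0\iter P$, $P_1\iter Q$ and part \ref{it:ground} holds. Any common iterate of $P$ and $Q$ is one of $P_0$ and $P_1$, so part \ref{it:none} holds.

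The pseudo-comparison of $P$ with $Q$ lasts at most $\om_1^{L[x]}$ steps, and gives a common iterate $S$ with $S|\delta^S\in L[x]$ and $\delta^S\leq\om_1^{L[x]}$. By part \ref{it:none}, $S$ is not countable in $L[x]$. This gives part \ref{it:length}.
\end{proof}

Our proof uses a direct limit relative to $M_1^\#$, and this accounts for the base of the cone. It also does not put the final branches of the trees leading to $P$ and $Q$ into $L[x]$.

\begin{ques}
Does Theorem \ref{tm:main} hold for $x=M_1^\#$? On a cone, can its parts \ref{it:none} and \ref{it:length} hold with $P^\#,Q^\#\in L[x]$?
\end{ques}

\section{Killing $(\om,\om_1+1)$-iterability with $\sigma$-closed forcing}\label{sec:closed}

We pass to a least model of iterability. There the collapse of $\om_2$ turns a non-reflecting stationary subset of $\om_2$ into a subset of $\om_1$ which does not reflect in the relevant inner models. The iteration that then fails is the one used at the least Mahlo cardinal in \cite[\S4, Claim 1]{mantles}.

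We need Jensen's square sequence \cite[\S5]{jensen} together with the local character of its construction: $C_\nu$ is read off from the first level at which $\nu$ is collapsed to $\om_1$.

\begin{fact}[Jensen]\label{f:square}
There is a formula $\psi$ with the following property. Suppose that $V=L[a]$ with $a\sub\om_1$. Then $\psi$ defines over $(L_{\om_2}[a],\in,a)$ a sequence $\langle C_\nu\mid\om_1<\nu<\om_2,\ \nu\text{ a limit}\rangle$ such that:
\begin{enumerate}
\item[--] $C_\nu$ is club in $\nu$ and $\otp(C_\nu)\leq\om_1$;
\item[--] $C_{\nu'}=C_\nu\cap\nu'$ whenever $\nu'$ is a limit point of $C_\nu$.
\end{enumerate}
Moreover, if $\lambda>\om_1$ and $L_\lambda[a]\sats\ZFC^-+$``$\om_1$ is the largest cardinal'', then $\psi$ defines $\langle C_\nu\mid\nu<\lambda\rangle$ over $(L_\lambda[a],\in,a)$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:closed}]
In this proof, \emph{iterable} means $(\om,\om_1+1)$-iterable. By the first step of the proof in \cite[\S6]{mantles}, there is $A\sub\om_1$ such that $M_1^\#\in L[A]$, $\om_1^{L[A]}=\om_1$, and $M_1^\#$ is iterable in $L[A]$. We may assume that $A\cap\om$ codes $M_1^\#$. Let $\eta\leq\om_1$ be least such that
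\[ L[A\cap\eta]\sats\text{``}\eta=\om_1\text{ and }M_1^\#\text{ is iterable''}. \]
Let $a=A\cap\eta$ and $W=L[a]$. From now on $\om_1$ and $\om_2$ are those of $W$.

\begin{clm}\label{c:min}
Let $X\preccurlyeq(L_{\om_2}[a],\in,a)$, with $\alpha=X\cap\om_1<\om_1$ and transitive collapse $L_\lambda[a\cap\alpha]$. If $\alpha$ is regular in $L[a\cap\alpha]$, then $\alpha=\om_1^{L[a\cap\alpha]}$ and $\lambda<\om_2^{L[a\cap\alpha]}$.
\end{clm}

\begin{proof}
By elementarity, $\alpha=\om_1^{L[a\cap\alpha]}$ and $\lambda\leq\om_2^{L[a\cap\alpha]}$. Now iterability says that there is a strategy for countable trees under which every tree of length $\om_1$ has a cofinal branch. Under CH this is a first order statement about $H_{\om_2}$. So if $\lambda=\om_2^{L[a\cap\alpha]}$, then $M_1^\#$ is iterable in $L[a\cap\alpha]$. This contradicts the minimality of $\eta$.
\end{proof}

Let $\langle C_\nu\rangle$ be the sequence of Fact \ref{f:square} in $W$. If $\nu$ has cofinality $\om$ then $\otp(C_\nu)<\om_1$. So we can fix $\xi<\om_1$ such that
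\[ S^*=\{\nu<\om_2\mid\mathrm{cof}(\nu)=\om\text{ and }\otp(C_\nu)=\xi\} \]
is stationary in $W$.

Let $H\sub\Coll(\om_1,\om_2)$ be $W$-generic, and work in $W[H]$. Fix a bijection $f\colon\om_1\to\om_2^W$. For $\beta<\om_1$ let $\lambda_\beta=\sup f[\beta]$. Since $f[\beta]\in W$, we have $\lambda_\beta<\om_2^W$. Let $C\sub\om_1$ be a club of ordinals $\alpha>\xi$, closed under G\"odel pairing, such that:
\begin{enumerate}
\item[--] $f[\alpha]$ is the set of ordinals of some $X_\alpha\preccurlyeq(L_{\om_2^W}[a],\in,a)$ with $X_\alpha\cap\om_1=\alpha$;
\item[--] $\lambda_\beta\in X_\alpha$ for all $\beta<\alpha$.
\end{enumerate}
Then $\{\lambda_\alpha\mid\alpha\in C\}$ is club in $\om_2^W$. A $\sigma$-closed forcing preserves the stationarity of $S^*$, so
\[ S=\{\alpha\in C\mid\lambda_\alpha\in S^*\} \]
is stationary in $\om_1$. Let $B\sub\om_1$ code $a$, $C$, $S$ and the relation $f(\beta)<f(\beta')$, in such a way that for $\alpha\in C$, $B\cap\alpha$ codes their restrictions to $\alpha$.

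\begin{clm}\label{c:nonrefl}
Let $\alpha<\om_1$ be a limit point of $C$ which is regular in $L[B\cap\alpha]$. Then $S\cap\alpha$ is non-stationary in $L[B\cap\alpha]$.
\end{clm}

\begin{proof}
Let $\sigma\colon L_\lambda[a\cap\alpha]\to X_\alpha$ be the uncollapse map, and let $\bar f=\sigma^{-1}\circ f\rest\alpha$. Then $\bar f\in L[B\cap\alpha]$, since it is the rank function of a wellorder coded by $B\cap\alpha$. For $\beta\in C\cap\alpha$ put
\[ \bar\lambda_\beta=\sup\bar f[\beta]=\sigma^{-1}(\lambda_\beta). \]
The sequence $\langle\bar\lambda_\beta\mid\beta\in C\cap\alpha\rangle$ is in $L[B\cap\alpha]$, and it is increasing, continuous and cofinal in $\lambda$. So $\lambda$ has cofinality $\alpha$ there.

By Claim \ref{c:min}, Fact \ref{f:square} applies in $L[a\cap\alpha]$, and the resulting sequence $\langle\bar C_\nu\rangle$ is defined at $\lambda$. Let $D$ be the set of $\beta\in C\cap\alpha$ such that $\bar\lambda_\beta$ is a limit point of $\bar C_\lambda$ and $\otp(\bar C_\lambda\cap\bar\lambda_\beta)>\xi$. Since $\xi<\alpha$, $D$ is a club in $\alpha$, and $D\in L[B\cap\alpha]$.

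Let $\beta\in D$. By coherence, $\otp(\bar C_{\bar\lambda_\beta})>\xi$. By the last clause of Fact \ref{f:square}, $\sigma(\bar C_{\bar\lambda_\beta})=C_{\lambda_\beta}$. So $\otp(C_{\lambda_\beta})>\xi$, and $\beta\notin S$.
\end{proof}

Suppose now that $M_1^\#$, and hence $M_1$, is iterable in $W[H]$. For an iterate $P$ we use the version of the extender algebra with $\delta^P$ generators in which axioms are induced only by extenders $E$ such that $\nu(E)$ is a limit of measurables. This algebra has the $\delta^P$-chain condition in $P$. Call such an $E$ \emph{bad} iff it induces an axiom which is false of $B$.

Build a tree $\Tt$ on $M_1$ as follows. At stage $\beta$, let $E$ be the least bad extender of $M^\Tt_\beta$ and let $\nu=\nu(E)$. If there is no bad extender, let $\nu$ be the Woodin cardinal of $M^\Tt_\beta$.
\begin{enumerate}
\item[--] If some measurable of $M^\Tt_\beta$ below $\nu$ is not in $S$, use the order $0$ measure on the least one.
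\item[--] Otherwise use $E$, or stop if there is no bad extender.
\end{enumerate}
As in \cite[\S4, Claim 1]{mantles}, $\Tt$ is normal and never drops.

Suppose that the construction stops at a countable stage, with last model $P$. Let $\alpha=\delta^P$. Every measurable of $P$ is in $S$, so $\alpha$ is a limit point of $C$. Also $B\cap\alpha$ is generic over $P$ for a forcing with the $\alpha$-chain condition. So in $P[B\cap\alpha]$, the ordinal $\alpha$ is regular and the measurables of $P$ remain stationary in $\alpha$. Since $L[B\cap\alpha]\sub P[B\cap\alpha]$, this contradicts Claim \ref{c:nonrefl}.

So $\Tt$ reaches length $\om_1$, and it has a cofinal branch $b$. As $S$ is stationary, there is a countable $Y\preccurlyeq H_\theta$, for a large $\theta$, such that $\Tt,b,B\in Y$ and $\kappa=Y\cap\om_1\in S$. As usual, $\kappa\in b$, $\crit(i^\Tt_{\kappa b})=\kappa$, and $i^\Tt_{\kappa b}$ agrees with the uncollapse map of $Y$ on $\mathcal{P}(\kappa)\cap M^\Tt_\kappa$. Let $E$ be the first extender used along $b$ after $\kappa$, so $\crit(E)=\kappa$. Since $\kappa\in S$, $E$ was not chosen by the first rule. So $E$ is bad. That is, there is a sequence $\vec\varphi=\langle\varphi_\zeta\rangle_{\zeta<\kappa}\in M^\Tt_\kappa$ of formulas such that $B$ satisfies no $\varphi_\zeta$, but $B$ satisfies $i_E(\vec\varphi\,)_\zeta$ for some $\zeta<\nu(E)$.

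This last formula is a term of $i^\Tt_{\kappa b}(\vec\varphi\,)$, which is the image of $\vec\varphi$ under the uncollapse map. By the elementarity of $Y$, $B$ satisfies $\varphi_\zeta$ for some $\zeta<\kappa$. This contradiction shows that $M_1^\#$ is not iterable in $W[H]$.
\end{proof}

\end{document}
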